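\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\mathrm{Ric}}

\title[Loewner--Nirenberg Problem of Ricci Curvature]{A Short Solution of the Fully Nonlinear Loewner--Nirenberg Problem of Ricci Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sui's criterion for the existence of a smooth complete conformal metric with $\sigma_k(-\Ric)=1$ on a Euclidean domain bounded by compact submanifolds. The solution is a single Perron envelope on the domain itself. The argument includes the borderline codimension and removes the hypothesis that the maximal solution is nonzero.
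\end{abstract}

\subjclass[2010]{Primary 53C21; Secondary 35J60}

\maketitle

\section{Introduction}

Let $n\ge 3$ and $1\le k\le n$, and let $g$ be the Euclidean metric. Throughout, $\Omega\subsetneq\R^n$ is a domain whose boundary is a finite disjoint union of smooth closed embedded submanifolds, and $\rho=\dist(\cdot,\partial\Omega)$. The fully nonlinear Loewner--Nirenberg problem asks for a complete metric $g_u=u^{\frac4{n-2}}g$, $u>0$, with
\begin{equation}\label{eq}
\sigma_k\big(\lambda(-g_u^{-1}\Ric_{g_u})\big)=1,\qquad \lambda(-g_u^{-1}\Ric_{g_u})\in\Gamma_k\qquad\text{in }\Omega .
\end{equation}
Here $\lambda$ denotes the vector of eigenvalues, $\sigma_k$ is the $k$th elementary symmetric function, and $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$. The associated boundary condition is
\begin{equation}\label{bc}
u(x)\to\infty\quad\text{as }x\to\partial\Omega .
\end{equation}
We put $\widehat\Omega=\Omega$ if $\Omega$ is bounded, and $\widehat\Omega=\Omega\cup\{\infty\}\subset\mathbb S^n$ otherwise. Completeness is understood on $\widehat\Omega$, since no solution is complete at Euclidean infinity (Remark \ref{infinity}).

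For $k=1$ the problem was solved by Loewner and Nirenberg \cite{LN}, and in the borderline codimension by Aviles \cite{Av} and V\'eron \cite{Ve}.

For $k>1$, Guan \cite{Gu} and Gursky, Streets and Warren \cite{GSW} found smooth solutions on compact manifolds with boundary. Gonz\'alez, Li and Nguyen \cite{GLN} treated boundaries of higher codimension, for Lipschitz viscosity solutions of a larger class of equations. For smooth solutions of \eqref{eq}, Sui \cite[Theorem 1.9]{Su1} showed that a boundary component of codimension $m$ is governed by the vector
\[
v_m=(\underbrace{n-m,\dots,n-m}_{n-m+1},\underbrace{2-m,\dots,2-m}_{m-1}).
\]
Assuming that the maximal solution $u_\Omega$ is not identically zero, that theorem gives existence if $v_m\in\Gamma_k$ for every component, and nonexistence if $v_m\notin\overline\Gamma_k$ for some component. The case $v_m\in\partial\Gamma_k$ was settled recently in \cite{Su2}. We prove all of this, with no assumption on $u_\Omega$.

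\begin{thm}\label{main}
\textup{(a)} Suppose that the codimension $m$ of every component of $\partial\Omega$ satisfies $v_m\in\Gamma_k$. Then \eqref{eq}--\eqref{bc} has a smooth positive solution $u$ for which $g_u$ is a smooth complete metric on $\widehat\Omega$.

\textup{(b)} Suppose that a component $\Sigma$ of $\partial\Omega$ has codimension $m$ with $v_m\notin\Gamma_k$. Then every positive $C^2$ solution $u$ of \eqref{eq} is bounded near $\Sigma$. In particular \eqref{bc} fails and $g_u$ is incomplete.
\end{thm}

The proof in \cite{Su1} exhausts $\Omega$ by smooth domains, solves the problem on each by Guan's theorem, and passes to the limit with Guan's interior gradient and Hessian estimates and the Evans--Krylov theorem. The proof in \cite{GLN} also uses an exhaustion and Dirichlet problems, together with the comparison principle of \cite{LNW} for pairs of viscosity solutions. The borderline case requires a further blow-up argument \cite{Su2}.

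Here we take the infimum of the viscosity supersolutions directly on the domain. Its minimality does the work of the comparison principle, and one inversion then shows that it is locally Lipschitz. We need no exhaustion, no Dirichlet problem and no Bernstein-type or boundary derivative estimate. Apart from standard properties of $\sigma_k$, the only outside input is the interior regularity theory of convex uniformly elliptic equations (Theorem \ref{reg}), which takes the place of the Evans--Krylov theorem. Both boundary barriers are read off from one identity.

Several ingredients are borrowed. Perron's method \cite{Is} was applied to this problem in \cite{GLN}. Lipschitz bounds by inversion appear in \cite{LNW,GLN}, and deducing continuity of an envelope from its extremality and a symmetry goes back to Walsh \cite{Wa}. The function $G$ below is a canonical operator in the sense of Harvey and Lawson \cite{HL}. The ellipticity supplied by the Laplacian term in the Ricci tensor is familiar from \cite{GV,Gu,Yu}. The barrier for (b) is that of \cite{GLN}, with the critical exponents and a supporting hyperplane as in \cite{Su2}. We multiply it by a small power of $\rho$, which makes the blow-up argument unnecessary.

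Section 2 shows that one supersolution is enough to produce a smooth solution. Section 3 constructs the barriers and proves Theorem \ref{main}.

\section{The extremal solution on an open set in $\R^n$}

\subsection{Preliminaries}

We work with $w=u^{-\frac2{n-2}}$, so that $g_u=w^{-2}g$. The formula for the conformal change of the Ricci tensor reads
\[
-g_u^{-1}\Ric_{g_u}=S[w]:=(n-1)|\nabla w|^2I-w\,T(\nabla^2w),\qquad T(X):=(n-2)X+(\tr X)I .
\]
For a symmetric matrix $M$, put $f(M)=\sigma_k^{1/k}(\lambda(M))$ if $\lambda(M)\in\Gamma_k$, and $f(M)=0$ otherwise. It is standard \cite{CNS} that $\Gamma_k$ is an open convex symmetric cone, that $f$ is continuous, nondecreasing and positively homogeneous of degree one, and that $\{f\ge1\}$ is convex. Problem \eqref{eq} becomes
\begin{equation}\label{eqw}
f(S[w])=1 .
\end{equation}
Note that $S[cw]=c^2S[w]$ and that
\begin{equation}\label{ball}
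S\big[\pm(r^2-|x-y|^2)\big]=4(n-1)r^2I .
\end{equation}
For the inversion $\iota(x)=y+r^2(x-y)/|x-y|^2$, define
\[
w^{y,r}(x)=\frac{|x-y|^2}{r^2}\,w(\iota(x)).
\]
Since $(w^{y,r})^{-2}g=\iota^*(w^{-2}g)$, the matrices $S[w^{y,r}](x)$ and $S[w](\iota(x))$ have the same eigenvalues.

\begin{defn}
A positive continuous function $z$ on an open set $D\subset\R^n$ is a \emph{supersolution} if $f(S[\varphi](x))\ge1$ whenever a $C^2$ function $\varphi$ touches $z$ from below at a point $x\in D$.
\end{defn}

Since $w$ decreases when $u$ increases, these correspond to the subsolutions of \cite{GLN,Su1}. The notion is local, and it is preserved by $z\mapsto z^{y,r}$. A positive $C^2$ function with $f(S[z])\ge1$ is a supersolution, because $S[\varphi]\ge S[z]$ at a touching point.

\begin{lemma}\label{basic}
Let $z$ be a supersolution in $D$, and let $U\subset D$ be bounded and open.
\begin{enumerate}
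\item[(i)] Let $\overline U\subset D$, and let $z'\in C(\overline U)$ be a supersolution in $U$ with $z'\ge z$ on $\partial U$. Then the function equal to $\min\{z,z'\}$ in $U$ and to $z$ elsewhere is a supersolution in $D$.
\item[(ii)] If $0<\varphi\in C^2(U)$, $f(S[\varphi])\le1$ and $\liminf_{x\to\partial U}z/\varphi\ge1$, then $z\ge\varphi$ in $U$.
\item[(iii)] If $\overline{B_r(y)}\subset D$, then $z(y)\ge c_0r$, where $c_0=(4(n-1)f(I))^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The new function is continuous, and whatever touches it from below at a point touches $z$ or $z'$ from below there. In the same way, the minimum of two supersolutions is a supersolution.

(ii) Otherwise $z/\varphi$ attains a minimum $c\in(0,1)$ in $U$. Then $c\varphi$ touches $z$ from below, although $f(S[c\varphi])\le c^2<1$.

(iii) Apply (ii) to $\varphi=c_0(r^2-|x-y|^2)/r$ in $B_r(y)$, using \eqref{ball}.
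\end{proof}

We quote the following regularity theorem.

\begin{thm}[Evans, Krylov, Caffarelli, \'Swi\k{e}ch]\label{reg}
Let $B\subset\R^n$ be a ball and let $H:\R^n\to\R$ be Lipschitz. Let $F(X,x)$ be convex in the symmetric matrix $X$, with $F(0,x)=0$. Suppose that for some $\Lambda\ge1$, all $x,y\in B$, all $X$ and all $Y\ge0$,
\begin{gather*}
\Lambda^{-1}\tr Y\le F(X+Y,x)-F(X,x)\le\Lambda\tr Y,\\
|F(X,x)-F(X,y)|\le\Lambda|x-y|\,\|X\| .
\end{gather*}
Then every continuous viscosity solution of $F(\nabla^2w,x)=H(\nabla w)$ in $B$ belongs to $C^{2,\gamma}_{\rm loc}(B)$ for some $\gamma\in(0,1)$.
\end{thm}

The gradient is locally H\"older continuous by \cite[Theorem 2.1]{Sw}, which applies by \cite[Proposition 2.9]{CCKS}. The right-hand side is then a H\"older function of $x$, and \cite[Theorems 6.6 and 8.1]{CC} give the conclusion.

\subsection{Construction of the solution}

\begin{prop}\label{perron}
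If $\overline w$ is a supersolution in an open set $D\subset\R^n$, then \eqref{eqw} has a smooth solution in $D$ with $0<w\le\overline w$.
\end{prop}

\begin{proof}
Let $\mathcal P$ be the set of supersolutions $z\le\overline w$ in $D$, and put
\[
w=\inf_{z\in\mathcal P}z .
\]
By Lemma \ref{basic}(iii), the members of $\mathcal P$ lie between two fixed positive constants on each compact subset of $D$. In particular $w>0$.

\smallskip
\emph{Step 1: $w$ is locally Lipschitz.} Let $\overline{B_{2R}(x_0)}\subset D$, with $0<a\le z\le b$ on this ball for all $z\in\mathcal P$. Put $r_0=R\sqrt{a/b}$. Take $y\in B_R(x_0)$, $0<r<r_0$ and $z\in\mathcal P$. Then $z^{y,r}$ is a supersolution in the annulus $A=\{r<|x-y|<R\}$. It equals $z$ on the inner sphere, and on the outer sphere $z^{y,r}\ge aR^2/r^2\ge b\ge z$. By Lemma \ref{basic}(i), $\min\{z,z^{y,r}\}$ extends from $A$ to a member of $\mathcal P$. Hence $w\le z^{y,r}$ in $A$, and taking the infimum over $z$ gives
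\begin{equation}\label{reflect}
w\le w^{y,r}\quad\text{in }A .
\end{equation}
Given distinct $x,x'\in B_{r_0/4}(x_0)$, choose
\[
y=x'-\frac{r_0}2\,\frac{x-x'}{|x-x'|},\qquad r^2=|x-y|\,|x'-y| .
\]
Then $y\in B_R(x_0)$, $r<|x-y|<r_0\le R$ and $\iota(x)=x'$. So \eqref{reflect} yields
\[
w(x)\le\frac{|x-y|}{|x'-y|}\,w(x')=\Big(1+\frac{2|x-x'|}{r_0}\Big)w(x') .
\]
By symmetry, $|w(x)-w(x')|\le 2b|x-x'|/r_0$.

\smallskip
\emph{Step 2: $w$ is a viscosity solution.} This is Perron's usual argument. Let $\varphi$ touch $w$ from below at $x_0$. After subtracting $|x-x_0|^4$ we may assume that the contact is strict. Choose $z_j\in\mathcal P$ with $z_j(x_0)\to w(x_0)$, and let $z_j-\varphi$ attain its minimum $c_j$ over a small fixed closed ball about $x_0$ at $x_j$. Then
\[
0\le(w-\varphi)(x_j)\le c_j\le z_j(x_0)-w(x_0)\to0,
\]
so $x_j\to x_0$. For large $j$ we have $f(S[\varphi+c_j](x_j))\ge1$, and in the limit $f(S[\varphi](x_0))\ge1$. Thus $w\in\mathcal P$.

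Now let $\varphi$ touch $w$ from above at $x_0$, again strictly, and suppose that $f(S[\varphi](x_0))>1$. For a small ball $U$ about $x_0$ and small $\epsilon>0$, the function $\varphi-\epsilon$ is a supersolution in $U$ and exceeds $w$ on $\partial U$. Lemma \ref{basic}(i) gives a member of $\mathcal P$ that is smaller than $w$ at $x_0$, which is impossible. Hence $f(S[\varphi](x_0))\le1$.

\smallskip
\emph{Step 3: $w$ is smooth.} For a symmetric matrix $M$, let $G(M)$ be the number $t$ with $f(M-tI)=1$. Wherever $f(M-tI)>0$ we have
\[
\tfrac{d}{dt}\sigma_k(M-tI)=-(n-k+1)\sigma_{k-1}(M-tI)<0 .
\]
So $t$ exists and is unique, $G$ is smooth by the implicit function theorem, and $G(M)$ has the sign of $f(M)-1$. The function $G$ is nondecreasing and satisfies $G(M+tI)=G(M)+t$. It is therefore $1$-Lipschitz in the operator norm. It is concave because $\{f\ge1\}$ is convex. By Step 2, $w$ is a viscosity solution of
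\begin{equation}\label{eqG}
G\big(-w\,T(\nabla^2w)\big)+(n-1)|\nabla w|^2=0 .
\end{equation}

Let $B\Subset D$ be a ball and let $L$ be a Lipschitz constant of $w$ on $B$. Test functions have gradient at most $L$ at touching points. So \eqref{eqG} says that $F(\nabla^2w,x)=H(\nabla w)$ in $B$, where
\[
F(X,x)=G(0)-G\big(-w(x)T(X)\big),\qquad H(p)=G(0)+(n-1)\min\{|p|,L\}^2 .
\]
The function $F$ is convex in $X$, and $|F(X,x)-F(X,y)|\le L|x-y|\,\|T(X)\|$. For $Y\ge0$ we have $(\tr Y)I\le T(Y)\le(n-1)(\tr Y)I$, and therefore
\[
w(x)\tr Y\le F(X+Y,x)-F(X,x)\le(n-1)\,w(x)\tr Y .
\]
Theorem \ref{reg} gives $w\in C^{2,\gamma}_{\rm loc}(B)$. A $C^2$ solution of a smooth elliptic equation is smooth \cite[Lemma 17.16]{GT}, and this applies to \eqref{eqG}.
\end{proof}

\section{Behavior near the boundary}

\subsection{Functions of the distance}

Let $\Sigma$ be a component of $\partial\Omega$ of codimension $m$. The function $\frac12\dist(\cdot,\Sigma)^2$ is smooth near $\Sigma$, and on $\Sigma$ its Hessian is the orthogonal projection onto the normal space. At a point of $\Omega$ near $\Sigma$ this Hessian equals $E+\rho\nabla^2\rho$, where $E=\nabla\rho\otimes\nabla\rho$, and $\nabla\rho$ is a unit normal at the nearest point of $\Sigma$. So in a suitable orthonormal basis,
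\[
E=\diag(1,0,\dots,0),\qquad \rho\nabla^2\rho=P+O(\rho),\qquad P=\diag(0,\dots,0,\underbrace{1,\dots,1}_{m-1}).
\]
Observe that
\[
(n-1)I-T(P)=\diag(v_m)=:V,\qquad (n-1)I-T(E)=(n-2)(I-E).
\]
For a positive function $\varphi=\varphi(\rho)$, put $\theta=\rho\varphi'/\varphi$. Then
\[
\frac{\rho\nabla\varphi}{\varphi}=\theta\nabla\rho,\qquad 
\frac{\rho^2\nabla^2\varphi}{\varphi}=(\rho\theta'+\theta^2-\theta)E+\theta\rho\nabla^2\rho ,
\]
and hence
\begin{equation}\label{radial}
\frac{\rho^2}{\varphi^2}S[\varphi]=\theta\big(V+O(\rho)\big)+(n-2)\theta(\theta-1)(I-E)-\rho\theta'\,T(E).
\end{equation}
The $O(\rho)$ term does not depend on $\varphi$.

\subsection{Existence when $v_m\in\Gamma_k$}

\begin{proof}[Proof of Theorem \ref{main}(a)]
We construct a supersolution that is $O(\rho)$ at $\partial\Omega$. Fix $\alpha>0$ such that $f(V-n\alpha I)>0$ for every component. Then fix $\delta>0$ such that \eqref{radial} holds for $\rho<3\delta$, with $O(\rho)\ge-\alpha I$. For $N>0$ let
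\[
\varphi=\rho\,e^{N\rho^\alpha}.
\]
Then $\varphi\ge\rho$, $\theta=1+N\alpha\rho^\alpha\ge1$ and $0\le\rho\theta'\le\alpha\theta$. Since $I-E\ge0$ and $T(E)\le(n-1)I$, identity \eqref{radial} gives
\[
f(S[\varphi])\ge\frac{\varphi^2}{\rho^2}\,\theta\,f(V-n\alpha I)\ge f(V-n\alpha I)>0\qquad\text{for }\rho<3\delta .
\]

Next fix $x_0\in\partial\Omega$ and put $\psi=|x-x_0|^2-\delta^2/4$. This is positive where $\rho\ge\delta$, and $f(S[\psi])$ is a positive constant by \eqref{ball}. Let $0<a\le\psi\le b$ on the compact set $\{\delta\le\rho\le2\delta\}$. Take $N$ so large that $\varphi(2\delta)/\varphi(\delta)>b/a$. There is then $\kappa>0$ with $\varphi(\delta)<\kappa a$ and $\kappa b<\varphi(2\delta)$. Define on $\Omega$
\[
\overline w=K\cdot\begin{cases}\varphi,&\rho\le\delta,\\ \min\{\varphi,\kappa\psi\},&\delta\le\rho\le2\delta,\\ \kappa\psi,&\rho\ge2\delta .\end{cases}
\]
For a large constant $K$, both $K\varphi$ and $K\kappa\psi$ are supersolutions where they are used. Near each point, $\overline w$ is one of them or their minimum. So $\overline w$ is a supersolution in $\Omega$.

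If $\Omega$ is bounded, Proposition \ref{perron} gives a smooth solution $w\le\overline w$. If $\Omega$ is unbounded, let $\iota$ be the inversion in $\partial B_{\delta/2}(x_0)$, and consider the open set $D=\iota(\widehat\Omega)=\iota(\Omega)\cup\{x_0\}\subset\R^n$. Near $x_0$ we have $\overline w^{\,x_0,\delta/2}=K\kappa(\delta^2/4-|x-x_0|^2)$, so this function is a supersolution on all of $D$. Apply Proposition \ref{perron} in $D$ and invert back. We again obtain a solution $w\le\overline w$ in $\Omega$, and $w^{-2}g$ is smooth on $\widehat\Omega$.

In both cases $w\le C\rho$ near $\partial\Omega$. Hence $u=w^{1-\frac n2}$ satisfies \eqref{eq} and \eqref{bc}. Along a path that leaves every compact subset of $\widehat\Omega$ we have $\rho\to0$. A tail of such a path has length at least $\int|d\rho|/(C\rho)=\infty$, so $g_u$ is complete.
\end{proof}

\subsection{Nonexistence when $v_m\notin\Gamma_k$}

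\begin{proof}[Proof of Theorem \ref{main}(b)]
We must bound $w=u^{-\frac2{n-2}}$ away from zero near $\Sigma$. Separating $v_m$ from the open convex cone $\Gamma_k$, we find $\mu\in\R^n$ with
\[
\mu\cdot v_m\le0<\mu\cdot\lambda\quad\text{for all }\lambda\in\Gamma_k,\qquad \textstyle\sum_i\mu_i=1 .
\]
Since $\Gamma_k$ is symmetric and the entries of $v_m$ are nonincreasing, we may rearrange $\mu$ in nondecreasing order. Then $\mu_1\le1/n$.

For $\epsilon,\tau\in(0,1)$ and $\rho\le1$, put
\[
\varphi=\frac{\rho^{1+\tau}}{(\epsilon+\rho^{1/4})^4},\qquad s=\frac{\rho^{1/4}}{\epsilon+\rho^{1/4}}\in\big[\tfrac12\rho^{1/4},1\big).
\]
Then $\theta=1+\tau-s$ and $\rho\theta'=-\frac14s(1-s)$. By \eqref{radial}, near $\Sigma$,
\begin{equation}\label{upper}
\frac{\rho^2}{\varphi^2}S[\varphi]\le(1-s)M+C\tau I,\qquad M:=V+C\rho I-sZ,
\end{equation}
where $C$ does not depend on $\epsilon$ or $\tau$, and
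\[
Z=(n-2)(I-E)-\tfrac14T(E)=\big(n-\tfrac94\big)I-\tfrac54(n-2)E .
\]
The matrices $Z$ and $M$ are diagonal. Since $\mu_1\le1/n$,
\[
\sum_i\mu_iZ_{ii}\ge n-\frac94-\frac{5(n-2)}{4n}=\frac{n-1}n\Big(n-\frac52\Big)\ge\frac13 .
\]
Therefore $\sum_i\mu_iM_{ii}\le C\rho-\frac16\rho^{1/4}\le0$ on $U=\{x\in\Omega:\dist(x,\Sigma)<\delta\}$, for a small $\delta\in(0,1)$ independent of $\epsilon$ and $\tau$. This means that $f(M)=0$ on $U$.

Now fix $\epsilon$. We have $\varphi/\rho\le\epsilon^{-4}$, the matrices $M$ are bounded, and $f$ is uniformly continuous on bounded sets. So \eqref{upper} gives $f(S[\varphi])\le1$ in $U$ for all sufficiently small $\tau$.

Choose $c\in(0,1]$ with $w\ge c$ on the compact set $\Omega\cap\partial U$. Since $\varphi\le1$, we have $w\ge c\varphi$ on that set. By Lemma \ref{basic}(iii),
\[
w/\varphi\ge c_0\,\epsilon^4\rho^{-\tau}\to\infty\quad\text{as }x\to\Sigma .
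\]
Lemma \ref{basic}(ii) now gives $w\ge c\varphi$ in $U$. Letting $\tau\to0$ and then $\epsilon\to0$, we conclude that $w\ge c$ in $U$.

Thus $u$ is bounded near $\Sigma$. The segment from a point of $U$ to its nearest point on $\Sigma$ has finite length in $g_u$, so $g_u$ is incomplete.
\end{proof}

\begin{rem}\label{infinity}
If $\Omega$ is unbounded, the point at infinity must be added. Indeed, a solution $u$ of \eqref{eq} is subharmonic, since $g_u$ has negative scalar curvature, and it tends to zero at infinity by Lemma \ref{basic}(iii). The maximum principle gives $u\le C|x|^{2-n}$ for large $|x|$, so rays to infinity have finite length. In \cite{Su1} completeness is identified with \eqref{bc}, which Theorem \ref{main} covers as well.
\end{rem}

\end{document}
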